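\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A MAXIMUM PRINCIPLE AND NORMAL \\ APPROXIMATION FOR WEIGHTED SUMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Bobkov, Chistyakov and G\"otze
on the normal approximation of weighted sums under a Poincar\'e-type
inequality, including its large deviation part. It rests on a maximum
principle for Gaussian averages of characteristic functions. The argument
needs only a second order correlation condition, without symmetry, and
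yields exponential tails.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Fix $n \geq 2$ and consider a random vector $X = (X_1,\dots,X_n)$ in $\R^n$
which has mean zero and is isotropic: $\E X_iX_j = \delta_{ij}$. To each
point $\theta$ of the unit sphere $\Sph^{n-1}$ there corresponds a weighted sum
$$
S_\theta = \theta_1X_1 + \dots + \theta_nX_n
$$
with distribution function $F_\theta(x) = \Prob\{S_\theta \leq x\}$. Its
closeness to the standard normal distribution function $\Phi$ will be
measured by the Kolmogorov distance
$$
\rho(F_\theta,\Phi) = \sup_x |F_\theta(x) - \Phi(x)|.
$$
We treat this distance as a random variable on the sphere, equipped with the
uniform probability measure $\s_{n-1}$, and write $\E_\theta$ for its mean.

The study of such typical distributions began with Sudakov \cite{Su} and
with Diaconis and Freedman \cite{D-F}; see \cite{B-C-G4} for a systematic
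account. For independent $X_k$ with bounded fourth moments, Klartag and
Sodin \cite{K-S} discovered that $\rho(F_\theta,\Phi)$ is typically of order
at most $1/n$. Bobkov, Chistyakov and G\"otze \cite{B-C-G2} replaced
independence by the second order correlation condition
\begin{equation}\label{corr}
\Var\bigg(\sum_{i,j=1}^n a_{ij}X_iX_j\bigg) \leq
\Lambda \sum_{i,j=1}^n a_{ij}^2 \qquad (a_{ij} \in \R),
\end{equation}
and bounded $\E_\theta\,\rho(F_\theta,\Phi)$ by a multiple of
$\Lambda\,\frac{\log n}{n}$ when $X$ is symmetric about the origin.
In \cite{B-C-G3} they removed the symmetry and added a deviation bound,
at the price of a stronger hypothesis. This is the Poincar\'e-type inequality
\begin{equation}\label{poinc}
\lambda_1 \Var(h(X)) \leq \E\,|\nabla h(X)|^2,
\end{equation}
required for all smooth $h:\R^n \to \R$. Their result is the following.

\vskip5mm
{\bf Theorem 1.1} (\cite{B-C-G3}). {\sl Suppose that $X$ is isotropic, has
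mean zero, and satisfies \eqref{poinc} with $\lambda_1 > 0$. There is an
absolute constant $c>0$ for which
\begin{equation}\label{mean}
c\,\E_\theta\,\rho(F_\theta,\Phi) \leq \frac{\log n}{n}\,\lambda_1^{-1}
\end{equation}
and, for every $r>0$,
\begin{equation}\label{tail}
\s_{n-1}\Big\{c\,\rho(F_\theta,\Phi) \geq
\frac{\log n}{n}\,\lambda_1^{-1}\,r\Big\} \leq 2\,e^{-\sqrt r}.
\end{equation}
}

\vskip2mm
The proof in \cite{B-C-G3} distinguishes moderate and large arguments of
the characteristic function of $S_\theta$. In the first range it uses second
order concentration on the sphere \cite{B-C-G1}, and it estimates the part
linear in $\theta$ by means of an Edgeworth-type expansion. In the second
range it uses small ball estimates for convolutions. A further result is
needed to compare the average of $F_\theta$ with $\Phi$.

Recently Klartag \cite{K} found a much shorter route for log-concave $X$,
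and obtained in this class the optimal bound
$\E_\theta\,\rho^2(F_\theta,\Phi) \leq C/n^2$. He expresses the mean square
distances between distribution functions, and between densities, through the
kernels $|x-y|^{\pm 1}$. He then expands the kernels by Taylor's formula and
controls the terms by moment inequalities for log-concave measures. For the
same class, Hu \cite{H} had proved the rate $1/n$ for the mean Kantorovich
distance. Both arguments are second moment computations in $\theta$, and
they do not address \eqref{tail}.

The purpose of this note is to prove all of Theorem 1.1 by one elementary
estimate. In fact, \eqref{poinc} will be applied only to linear and
quadratic functions, since we establish the following stronger statement.

\vskip5mm
{\bf Theorem 1.2.} {\sl Suppose that $X$ is isotropic, has mean zero, and
satisfies \eqref{corr} with a constant $\Lambda \geq 2$. Then, for all
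$p \geq 2$,
\begin{equation}\label{moments}
\big(\E_\theta\,\rho^p(F_\theta,\Phi)\big)^{1/p} \leq
15\,(\Lambda + p)\,\frac{\log n}{n}.
\end{equation}
In particular,
\begin{equation}\label{exptail}
\s_{n-1}\Big\{\rho(F_\theta,\Phi) \geq
41\,(\Lambda + p)\,\frac{\log n}{n}\Big\} \leq e^{-p}.
\end{equation}
}

\vskip2mm
Thus the tails are exponential, and they require neither symmetry nor
moments beyond the fourth. The restriction $\Lambda \geq 2$ is only a
normalization, as \eqref{corr} forces $\Lambda \geq \frac12$
(\cite{B-C-G2}, Proposition 2.2). The logarithm remains, so the sharp
log-concave bounds of \cite{K} and \cite{H} are not recovered.

The idea is as follows. If $|X|^2 = n$, the characteristic function $f$ of
$X$ solves $\Delta f = -nf$, so the heat flow damps it at a rate proportional
to $n$. Through a maximum principle, this damping acts as a Poincar\'e-type
inequality with constant $1/n$ for Gaussian measures of \emph{every}
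variance. Applied at two levels, it bounds the difference between $f$ and
the normal characteristic function at all scales at once. There is then no
linear part to isolate, and no separate argument for large frequencies. The
only non-elementary result we quote is Esseen's smoothing inequality.

Several ingredients are borrowed. The two Hessian bounds in Lemma 3.1 and
the passage from \eqref{poinc} to \eqref{corr} come from \cite{B-C-G2}.
The direct comparison of the law of $X$ with the Gaussian measure, which
cancels the moments up to order two, is also used in \cite{K}. Differentiating
$L^p$-norms along a semigroup is a classical device (cf. \cite{G}). So is
iterating a first order inequality while keeping the Hilbert--Schmidt and
operator norms apart (cf. \cite{A-W}, \cite{B-C-G1}). We have not found
Proposition 2.1, or its use in this problem, in the literature.

The maximum principle is derived in Section 2 and applied to characteristic
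functions in Section 3. Section 4 returns to the Kolmogorov distance, and
both theorems are deduced in Section 5.

Throughout, $Z$ is a standard normal random vector in $\R^n$, and $p \geq 2$
is a real number. We write $|\cdot|$ for the Euclidean norm, real or complex,
and $I_n$ for the identity matrix. For a complex matrix $A$ with $n$ columns,
$$
\|A\|_{\HS} = \Big(\sum_{j,k} |a_{jk}|^2\Big)^{1/2}, \qquad
\|A\| = \max_{\theta \in \Sph^{n-1}} |A\theta| \, \leq \, \|A\|_{\HS}.
$$

\vskip5mm
\section{{\bf Gaussian Averages of Smooth Functions}}

\noindent
For a function $v:\R^n \to \C^m$, put
$$
N(v) = \sup_{t \geq 0}\, \big(\E\,|v(tZ)|^p\big)^{1/p}, \qquad
Lv = v + \frac1n\,\Delta v.
$$
The Laplacian acts on each component, and $v'$ will denote the $m \times n$
Jacobian matrix. Note that $N$ obeys the triangle inequality and that
$N(v) \leq \sup |v|$.

\vskip5mm
{\bf Proposition 2.1.} {\sl Let $v:\R^n \to \C^m$ be a $C^2$-function which
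is bounded together with its first and second derivatives. If $v(0) = 0$, then
\begin{equation}\label{vector}
N(v) \leq N(Lv) + \frac{1}{\sqrt n}\,N\big(\|v'\|_{\HS}\big) +
\sqrt{\frac pn}\,N\big(\|v'\|\big).
\end{equation}
For $m=1$ we also have
\begin{equation}\label{scalar}
N(v) \leq N(Lv) + \sqrt{\frac pn}\,N(\nabla v).
\end{equation}
}

\vskip2mm
{\bf Proof.} Identify $\C^m$ with $\R^{2m}$ and its real inner product.
The function $w = |v|^p$ is of class $C^2$ with bounded first and second
derivatives, and
$$
\Delta w = p\,|v|^{p-2}\big(\ip{v}{\Delta v} + \|v'\|_{\HS}^2\big) +
p(p-2)\,|v|^{p-4}\sum_{j=1}^n \ip{v}{\partial_j v}^2,
$$
the last term being zero where $v=0$. The sum equals
$\max_{\theta \in \Sph^{n-1}} \ip{v}{v'\theta}^2 \leq |v|^2\,\|v'\|^2$.
Substituting $\Delta v = n\,(Lv - v)$, we get
\begin{equation}\label{lap}
\frac{\Delta w}{pn} \leq -|v|^p + |v|^{p-1}|Lv| + \frac1n\,|v|^{p-2}Q^2,
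\qquad Q = \big(\|v'\|_{\HS}^2 + (p-2)\,\|v'\|^2\big)^{1/2}.
\end{equation}

Consider $\psi(t) = \E\,w(tZ)$. By Gaussian integration by parts,
$$
\psi'(t) = \E\,\ip{\nabla w(tZ)}{Z} = t\,\E\,\Delta w(tZ).
$$
Given $T>0$, let $t$ be a point where $\psi$ attains its maximum $M^p$ over
$[0,T]$, and assume that $M>0$. Since $\psi(0)=0$, we have $t>0$. Hence
$\psi'(t) \geq 0$, that is, $\E\,\Delta w(tZ) \geq 0$. Taking the expectation
of \eqref{lap} at the point $tZ$ and applying H\"older's inequality, we obtain
$$
M^p \leq a\,M^{p-1} + b^2 M^{p-2}, \qquad
a = N(Lv), \quad b = \frac{N(Q)}{\sqrt n}.
$$
Thus $M^2 \leq aM + b^2$, which implies $M \leq a+b$. As $T$ was arbitrary,
$N(v) \leq a+b$. Finally, $Q \leq \|v'\|_{\HS} + \sqrt p\,\|v'\|$ in general,
and $Q \leq \sqrt p\,|\nabla v|$ when $m=1$.
\qed

\vskip5mm
\section{{\bf Bounds for Characteristic Functions}}

\noindent
In this section and the next, $X$ is as in Theorem 1.2, and
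$$
f(x) = \E\,e^{i\ip{X}{x}}, \qquad u(x) = f(x) - e^{-|x|^2/2}
\qquad (x \in \R^n).
$$
Condition \eqref{corr} with $a_{ij} = \delta_{ij}$ gives
$\Var(|X|^2) \leq \Lambda n$. In particular, $\E\,|X|^4$ is finite, so $f$ and
$u$ have bounded continuous derivatives up to order four. We begin with
estimates that hold at every point.

\vskip5mm
{\bf Lemma 3.1.} {\sl Everywhere on $\R^n$,
$$
|L^2 f| \leq \frac{\Lambda}{n}, \qquad
|\nabla Lf| \leq \sqrt{\frac{\Lambda}{n}}, \qquad
\|\nabla^2 f\| \leq 1, \qquad
\|\nabla^2 f + f I_n\|_{\HS} \leq \sqrt\Lambda.
$$
}

\vskip2mm
{\bf Proof.} Put $\eta = e^{i\ip{X}{x}}$ and $q = 1 - |X|^2/n$, so that
$L\eta = q\eta$ and $\E q^2 \leq \Lambda/n$. For $\theta \in \Sph^{n-1}$,
$$
L^2 f = \E\,q^2\eta, \qquad \nabla Lf = i\,\E\,q\eta X, \qquad
(\nabla^2 f)\,\theta = -\E\,S_\theta\,\eta X.
$$
The first bound is now clear. The $X_k$ form an orthonormal system, so
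Bessel's inequality gives $|\E\,\zeta X|^2 \leq \E\,|\zeta|^2$ for any complex
square integrable $\zeta$. The choices $\zeta = q\eta$ and
$\zeta = S_\theta\,\eta$ yield the second and third bounds.

The matrix $\nabla^2 f + fI_n$ has entries $-\E\,\eta\,(X_jX_k - \delta_{jk})$.
If $z_{jk} \in \C$ and $\sum |z_{jk}|^2 = 1$, then
$$
\Big|\,\E\,\eta \sum_{j,k} z_{jk}(X_jX_k - \delta_{jk})\Big|^2 \leq
\E\,\Big|\sum_{j,k} z_{jk}(X_jX_k - \delta_{jk})\Big|^2 \leq \Lambda,
$$
by \eqref{corr} applied to the real and imaginary parts of $z_{jk}$.
The supremum over all such $z_{jk}$ gives the last bound.
\qed

\vskip5mm
The main step is to combine this lemma with the maximum principle.

\vskip5mm
{\bf Proposition 3.2.} {\sl We have
$\displaystyle N(u) \leq \frac{10\,(\Lambda + p)}{n}$.}

\vskip5mm
{\bf Proof.} Put $\alpha = \sqrt{\Lambda/n}$ and $\ep = \sqrt{p/n}$. For a
symmetric real matrix $A$ one has $\Var(\ip{AZ}{Z}) = 2\,\|A\|_{\HS}^2$, so
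$Z$ satisfies \eqref{corr} with constant $2 \leq \Lambda$. Hence Lemma 3.1
applies to $e^{-|x|^2/2}$ as well as to $f$. Since $\|I_n\|_{\HS} = \sqrt n$,
subtraction gives
$$
|L^2u| \leq 2\alpha^2, \qquad |\nabla Lu| \leq 2\alpha, \qquad
\|\nabla^2 u\| \leq 2, \qquad
\frac{1}{\sqrt n}\,\|\nabla^2 u\|_{\HS} \leq 2\alpha + |u|.
$$

The moments of $X$ and $Z$ agree up to order two. Therefore $Lu$, $\nabla u$
and $u$ vanish at the origin, and Proposition 2.1 applies to each of them.
Using \eqref{scalar} for $Lu$, and \eqref{vector} for $\nabla u$ together
with $L\nabla u = \nabla Lu$, we find
$$
N(Lu) \leq 2\alpha^2 + 2\alpha\ep, \qquad
N(\nabla u) \leq 2\alpha + \big(2\alpha + N(u)\big) + 2\ep.
$$
Consequently, by \eqref{scalar} for $u$ itself,
\begin{align*}
N(u) \leq N(Lu) + \ep N(\nabla u)
 &\leq 2\alpha^2 + 6\alpha\ep + 2\ep^2 + \ep N(u) \\
 &\leq 5\,(\alpha^2 + \ep^2) + \ep N(u).
\end{align*}
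Recall that $N(u) \leq 2$. If $\ep \leq \frac12$, we may absorb the last term
and get $N(u) \leq 10\,(\alpha^2 + \ep^2)$. If $\ep > \frac12$, then simply
$N(u) \leq 2 < 8\ep^2$.
\qed

\vskip5mm
\section{{\bf Smoothing and the Kolmogorov Distance}}

\noindent
The characteristic function of $S_\theta$ is $t \mapsto f(t\theta)$.
Esseen's smoothing inequality (\cite{F}, Chapter XVI, Section 3, Lemma 2)
therefore states that, for every $T>0$,
\begin{equation}\label{esseen}
\rho(F_\theta,\Phi) \leq \frac2\pi \int_0^T |u(t\theta)|\,\frac{dt}{t} +
\frac{24}{\pi\sqrt{2\pi}\;T}.
\end{equation}
The measure $dt/t$ is invariant under dilations, which lets us pass from
spherical to Gaussian averages.

\vskip5mm
{\bf Lemma 4.1.} {\sl We have
$\displaystyle \big(\E_\theta\,\rho^p(F_\theta,\Phi)\big)^{1/p} \leq
\frac4\pi\,N(u)\log n + \frac{13}{\pi n}$.}

\vskip5mm
{\bf Proof.} Both $X$ and $Z$ are centered and isotropic, so the inequality
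$|e^{iy} - 1 - iy| \leq y^2/2$ gives $|u(x)| \leq |x|^2$. Given $R>0$, take
$T = nR$ in \eqref{esseen} and substitute $t = sR$. Using the last bound for
$s \leq 1/n$, we get
$$
\rho(F_\theta,\Phi) \leq
\frac2\pi \int_{1/n}^n |u(sR\theta)|\,\frac{ds}{s} +
\frac{R^2}{\pi n^2} + \frac{24}{\pi\sqrt{2\pi}\;nR}.
$$
Keeping $\theta$ fixed, average this over $R = |Z|$. Since $\E R^2 = n$ and
$\E R^{-1} \leq \E\,(Z_1^2 + Z_2^2)^{-1/2} = \sqrt{\pi/2}$, it follows that
$$
\rho(F_\theta,\Phi) \leq
\frac2\pi \int_{1/n}^n \E\,|u(sR\theta)|\,\frac{ds}{s} + \frac{13}{\pi n}.
$$
When $\theta$ is uniform on the sphere and independent of $R$, the vector
$R\theta$ is distributed as $Z$. So, by Jensen's inequality, the function
$\theta \mapsto \E\,|u(sR\theta)|$ has $L^p(\s_{n-1})$-norm at most $N(u)$
for every $s$. Minkowski's inequality completes the proof, as
$\int_{1/n}^n ds/s = 2\log n$.
\qed

\vskip5mm
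\section{{\bf Proof of Theorems 1.1 and 1.2}}

\noindent
{\bf Proof of Theorem 1.2.} By Lemma 4.1 and Proposition 3.2,
$$
\big(\E_\theta\,\rho^p(F_\theta,\Phi)\big)^{1/p} \leq
\frac{40\,(\Lambda + p)\log n + 13}{\pi n}.
$$
Here $13 < 20\log 2 \leq 5\,(\Lambda + p)\log n$ and $45/\pi < 15$, which
gives \eqref{moments}. Since $15\,e < 41$, Markov's inequality then gives
\eqref{exptail}.
\qed

\vskip5mm
{\bf Proof of Theorem 1.1.} The choice $h(x) = x_1$ in \eqref{poinc} shows
that $\lambda_1 \leq 1$. For $h(x) = \ip{Ax}{x}$ with a symmetric matrix $A$,
isotropy gives
$$
\lambda_1 \Var(\ip{AX}{X}) \leq 4\,\E\,|AX|^2 = 4\,\|A\|_{\HS}^2.
$$
Passing from a matrix to its symmetric part preserves the quadratic form and
does not increase the Hilbert--Schmidt norm. Hence \eqref{corr} holds with
$\Lambda = 4/\lambda_1 \geq 4$, and $\Lambda + p \leq 3p/\lambda_1$ for all
$p \geq 2$.

Put $\delta = \frac{\log n}{n}\,\lambda_1^{-1}$. With $p=2$, \eqref{moments}
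yields $\E_\theta\,\rho(F_\theta,\Phi) \leq 90\,\delta$. For $r \geq \frac25$,
\eqref{exptail} with $p = 5r$ yields
$$
\s_{n-1}\big\{\rho(F_\theta,\Phi) \geq 615\,\delta r\big\}
\leq e^{-5r} \leq e^{-\sqrt r}.
$$
For $r < \frac25$ there is nothing to prove, because then $2e^{-\sqrt r} > 1$.
Thus \eqref{mean} and \eqref{tail} both hold with $c = 1/615$.
\qed

\end{document}
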